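# Short proofs of three query lower bounds for submodular minimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Graur, Pollner, Ramaswamy and Weinberg proved that submodular function minimization on $n$ elements needs $2n$ value queries. They also proved that minimization over non-trivial sets needs $3n/2-2$ queries for symmetric functions and $\binom n2$ in general. We give a short, self-contained proof of each bound, with $2n-3$ in place of $3n/2-2$. Each proof uses one fixed hard input. For the $2n$ bound, this input is the cut function of a star. Neither an adaptive adversary nor the cut dimension is needed.

## 1. The theorem and earlier work

Let $V=\{1,\dots,n\}$ and $\bar S=V\setminus S$. A function $f:2^V\to\mathbb R$ is *submodular* if
$$f(S)+f(T)\ge f(S\cap T)+f(S\cup T)\qquad\text{for all }S,T\subseteq V.$$
It is *supermodular* if $-f$ is submodular, and *symmetric* if $f(S)=f(\bar S)$ for all $S$. A set is *non-trivial* if it is neither $\emptyset$ nor $V$.

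We use the model of [GPRW]. A deterministic algorithm adaptively queries values $f(S)$, and must output a minimizer together with the minimum value.

**Theorem.** *In the worst case:*

* **(a)** *minimizing a submodular function requires at least $2n$ queries $(n\ge1)$;*
* **(b)** *minimizing a symmetric submodular function over non-trivial sets requires at least $2n-3$ queries $(n\ge2)$;*
* **(c)** *minimizing a submodular function over non-trivial sets requires at least $\binom n2$ queries $(n\ge2)$.*

Non-trivial sets exist only when $n\ge2$, and then $2n-3\ge 3n/2-2$. So this contains the whole main theorem of [GPRW].

### Previously known results

Harvey [H] proved a lower bound of $n$ for submodular minimization. The bound (a) is due to [GPRW]. Their proof builds functions from a hidden permutation and $n+1$ hidden bits, verifies submodularity by a case analysis, and then runs an adaptive adversary. Chakrabarty, Graur, Jiang and Sidford [CGJS] proved the best known asymptotic bound, $\frac n2\log_2\frac n4$. It implies (a) for $n\ge64$, and its proof uses a recursive layered construction and an adaptive adversary.

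For the symmetric problem, [GPRW] introduce the *cut dimension* of a graph, prove that it is a query lower bound, and construct graphs of cut dimension at least $3n/2-2$. Lee, Li, Santha and Zhang [LLSZ] showed that the largest possible cut dimension is $2n-3$. Using an $\ell_1$-approximate version, they obtained the lower bound $2n-2$ for $n=3k+1$. These results hold even for graph cut functions. Our part (b), like the main theorem of [GPRW], concerns general symmetric submodular functions.

The bound (c) is due to [GPRW], who define a class of "cost-based" submodular functions and tune the costs to hide one set of size $n-2$.

### What is new

The contribution is the proofs. The deterministic bounds themselves are known.

* **Part (a).** The cut function of a star already forces $2n$ queries. The hidden permutation, the adversary and the case analysis are replaced by one fact: fewer than $n$ homogeneous linear equations in $n$ unknowns have a nonzero solution.
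* **Part (b).** We give a function and $2n-3$ explicit cuts, each of which must itself be queried. The proof uses no linear algebra, no choice of a small $\varepsilon$ and no parity cases.
* **Part (c).** We keep the idea from [GPRW] of hiding one pair, but obtain the functions from vectors in the plane. Submodularity is then automatic and there are no costs to tune.

## 2. Two elementary facts

All three proofs use the usual indistinguishability argument. Run a correct algorithm on $f$. If an admissible input $g$ agrees with $f$ on every queried set, then the algorithm gives the same output on $g$. **So no such $g$ can have a smaller optimum than $f$.**

Write $[P]$ for $1$ if $P$ holds and $0$ otherwise. Two sets are *comparable* if one contains the other.

**Lemma.** *For each $A\subseteq V$, the following functions of $S$ are supermodular:*
$$[S\subseteq A],\qquad [S\supseteq A],\qquad c_A(S):=[S\text{ is comparable with }A].$$

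*Proof.* Fix one of the three properties. If one of $S,T$ has it, then so does at least one of $S\cap T$ and $S\cup T$. If both $S$ and $T$ have it, then so do both $S\cap T$ and $S\cup T$. (In the mixed case $S\subseteq A\subseteq T$, these are just $S$ and $T$.) ∎

## 3. Proof of the theorem

### (a) A star

Put $x_i=[i\in S]$, and let $f$ be the cut function of the star with centre $n$:
$$f(S)=\sum_{i=1}^{n-1}(x_i+x_n-2x_ix_n).$$
It is symmetric and submodular, with minimum $0$.

Suppose the algorithm makes fewer than $2n$ queries on $f$. Then fewer than $n$ queried sets omit the centre, or fewer than $n$ contain it. Complementing all sets preserves both $f$ and submodularity, so we may assume the former.

Hence there is a nonzero vector $(z_0,\dots,z_{n-1})$ such that
$$\ell(S)=z_0+\sum_{i=1}^{n-1}z_ix_i$$
vanishes on every queried set that omits the centre. Choose its sign so that its first nonzero coordinate is positive, and then scale it so that its largest coordinate is $2$. In particular $z_0\ge0$. Define
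$$g=f-(1-x_n)\,\ell .$$

Then $g$ agrees with $f$ on every query. It is submodular, because it is an affine function of $x$ minus $\sum_{i=1}^{n-1}(2-z_i)\,x_ix_n$, where $2-z_i\ge0$ and $x_ix_n=[S\supseteq\{i,n\}]$ is supermodular.

But $g$ takes a negative value. If $z_0=2$, then $g(\emptyset)=-2$. Otherwise $z_i=2$ for some $i\ge1$, and $g(\{i\})=1-z_0-2<0$. This is a contradiction. ∎

### (b) Prefixes and singletons

Let $\mathcal L$ consist of the $2n-3$ sets
$$\{1,\dots,i\}\quad(1\le i\le n-1),\qquad\qquad \{i\}\quad(2\le i\le n-1).$$
Any two of them are comparable or disjoint. Define
$$f=-\sum_{A\in\mathcal L}\,(c_A+c_{\bar A}).$$
This is submodular by the Lemma, and symmetric because $c_A(\bar S)=c_{\bar A}(S)$.

For each $A\in\mathcal L$, a non-trivial set is comparable with at most one of $A$ and $\bar A$. A member of $\mathcal L$ is comparable with exactly one, since a set disjoint from $A$ lies in $\bar A$. So every member of $\mathcal L$ minimizes $f$ over non-trivial sets.

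Suppose that on $f$ the algorithm queries neither $B$ nor $\bar B$, for some $B\in\mathcal L$. Lower these two values:
$$g(S)=f(S)-[S=B]-[S=\bar B].$$
Then $g$ is symmetric. It is still submodular by the Lemma, because
$$c_B(S)+[S=B]=[S\subseteq B]+[S\supseteq B],$$
and likewise for $\bar B$. It agrees with $f$ on every query and has a smaller non-trivial minimum, a contradiction.

So the algorithm queries a member of each pair $\{B,\bar B\}$ with $B\in\mathcal L$. These $2n-3$ pairs are disjoint, since no member of $\mathcal L$ contains $n$. ∎

### (c) Vectors in the plane

For $n=2$, one query is needed to tell a function $f$ from $f-1$. Let $n\ge3$. For any vectors $v_1,\dots,v_n$, the function
$$f(S)=n\cdot\dim\operatorname{span}\{v_k:k\in S\}-|S|$$
is submodular, because rank is submodular.

Take $v_k=(1,k)\in\mathbb R^2$. Singletons have value $n-1$, and larger sets have value $2n-|S|\ge n$. So the non-trivial minimum is $n-1$.

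Suppose that on $f$ some pair $\{i,j\}$ is not queried. Replace $v_j$ by $v_i$, and call the resulting function $g$. Every other set with at least two elements still spans the plane, so $g$ differs from $f$ only at $\{i,j\}$. This set is non-trivial and $g(\{i,j\})=n-2$, a contradiction. So all $\binom n2$ pairs are queried. ∎

## 4. Remarks

**The $n+1$ barrier.** [GPRW] show that small perturbations of edge weights, which only break ties among existing minimizers, cannot prove a bound above $n+1$ in (a). Our perturbation is large: the set $\{i\}$ that becomes negative is not a minimizer of the star. The factor $2$ arises because the sets omitting the centre and the sets containing it can be modified separately. Each half therefore needs its own $n$ queries.

**Randomized algorithms.** The proofs of (b) and (c) also apply to algorithms with error probability at most $\delta<1/2$. In (b), fix $B$ and run the algorithm on $f$ and on $g$ with the same random bits. Both runs are correct with probability at least $1-2\delta$, and in that event the run on $f$ must query $B$ or $\bar B$. Summing over $B$, the expected number of queries on $f$ is at least $(1-2\delta)(2n-3)$. The same argument gives $(1-2\delta)\binom n2$ in (c).

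**Sources of ideas.** Moving in a direction invisible to all queries is the idea behind the cut dimension [GPRW], and large moves of this kind appear in [LLSZ] for global minimum cut. Non-crossing families of $2n-3$ cuts also underlie [LLSZ]. The function $2-[S\subseteq B]-[S\supseteq B]$ is one of Harvey's hard instances [H]. Changing one basis of a uniform matroid, as in (c), is a classical device for matroid oracle lower bounds; see [RW, JK]. No result of these papers is used in the proofs above.
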